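# Smoothing effects and resonance for linear hyperbolic equations with a general strong dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u''+Bu'+Au=f$ when the damping $B$ is symmetric and coercive, but is not assumed to commute with the elastic operator $A$ or to be dominated by it.

We determine, up to constants, the largest energy that a bounded force can produce in a given time. It follows that bounded forces yield bounded solutions if and only if the curve $s\mapsto(A+sB)^{-1}$, $0<s\le1$, has finite length in the operator norm. This happens for every $B$ exactly when $A^{-1}$ has finite trace.

When $B$ has the order of $A^\sigma$, we show that the regularity theorems of Ghisi, Gobbino and Haraux for $B=2\delta A^\sigma$ hold without commutativity. So does their boundedness theorem, with the single exception of $\sigma=1$, where we give a counterexample.

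**MSC2020:** 35L90, 35B34, 35B65, 47D06.

## 1 Introduction

Throughout the paper $H$ is a separable real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a self-adjoint operator on $H$ with $A\ge\nu>0$. We study the problem
$$u''(t)+Bu'(t)+Au(t)=f(t),\qquad u(0)=u_0,\quad u'(0)=u_1,\tag{1.1}$$
where $B$ is symmetric and $B\ge\nu$. If $A$ is the Dirichlet Laplacian in a smooth bounded domain $\Omega\subset\mathbb R^d$, typical examples are
$$u_{tt}+(-\Delta)^\sigma u_t-\Delta u=f,\qquad u_{tt}+\Delta(\beta(x)\Delta u_t)-\Delta u=f,$$
and
$$u_{tt}+\beta(x)u_t-\Delta u=f,\tag{1.2}$$
where in (1.2) the coefficient $\beta\ge1$ may be unbounded.

These models go back to Chen and Russell [5]. For $B$ comparable with $A^\sigma$ and $\sigma\le1$, Chen and Triggiani [6, 7, 8] established the analyticity or Gevrey regularity of the semigroup; see also [22]. Ghisi, Gobbino and Haraux [13] treated $B=2\delta A^\sigma$ for all $\sigma\ge0$ by diagonalizing the equation. They found the admissible phase spaces, the smoothing effects, and the spaces where a bounded force produces a bounded solution. In particular they proved *non-resonance* (bounded forces give bounded energy) also for $\sigma>1$, where exponential stability fails. They proposed to investigate other dampings, including those that are only comparable with $A^\sigma$.

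To our knowledge, non-resonance for a general linear damping was known only when $B\le\Gamma A$ for some constant $\Gamma$ (see [15, 1], and [12] for sharp velocity bounds when $B$ is a multiple of the identity). Later work on stronger dampings concerns the homogeneous equation: Dell'Oro and Pata [11] classify its stability when $B$ is a function of $A$, and Arnal, Gerhat, Royer and Siegl [3] obtain decay rates for unbounded damping coefficients. Periodic forces in systems without exponential stability are studied in [20, 21].

We address three questions.

- *Which dampings are non-resonant?* Theorem 2.1 gives a necessary and sufficient condition, as a consequence of a two-sided estimate for the growth of the energy.

- *How large can the damping be?* If $A^{-1}$ has finite trace there is no restriction. Otherwise overdamping can create resonance. For the Laplacian with $d\ge2$, the threshold for a bound $B\le A\Psi(A)$ is the convergence of $\int^\infty\lambda^{-2}\log\Psi(\lambda)\,d\lambda$, far beyond all powers of $A$. Equation (1.2) is non-resonant if $d=1$ or $\beta\in L^1(\Omega)$, but not for every $\beta\in L^1_{loc}(\Omega)$ when $d\ge2$ (Theorems 2.2 and 2.7).

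- *Do the finer results of [13] need commutativity?* The regularity results do not. The boundedness results do not either, unless $\sigma=1$ (Theorems 2.4, 2.5 and 2.7).

The proof of Theorem 2.1 starts from the standard duality between control and observation, which reduces the problem to measuring the length of free trajectories. We then compare these with the trajectories of $Bw'+Aw=0$. This is a form of the diffusion phenomenon [9, 24, 23, 19], and the use of Laplace transforms follows [23, 3]. What we need, and prove, is an integrable error bound that is uniform over all dampings. The last step is a dyadic estimate for the first order flow. It is an operator-valued counterpart of the criterion of Jacob, Partington, Pott, Rydhe and Schwenninger [17] for diagonal systems with scalar inputs, and is related to the finite-dimensional path length bounds in [14].

We do not treat nonlinear dampings, for which see [16, Problem 5.1].

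Section 2 contains the statements. Section 3 deals with general dampings, Section 4 with dampings of order $\sigma$, and Section 5 with the counterexamples.

## 2 The results

We set $V:=D(A^{1/2})$ and $a(u,v):=\langle A^{1/2}u,A^{1/2}v\rangle$, and we write $a(v)$ for $a(v,v)$.

A *damping* is a symmetric bilinear form $b$ on a dense subspace $Z$ of $V$, such that $b(v)\ge\nu|v|^2$ and $Z$ is complete for the norm $(a+b)^{1/2}$. We call $B:Z\to Z'$ the associated operator. For example, every self-adjoint $B\ge\nu$ defines a damping if $V\cap D(B^{1/2})$ is dense in $V$.

Problem (1.1) generates a contraction semigroup in the energy space $\mathcal H:=V\times H$ (Section 3.2), and "solution" means mild solution. For $t\ge1$ let
$$G(t):=\sup\left\{|u'(t)|^2+a(u(t)):\ u_0=u_1=0,\ \|f\|_{L^\infty((0,t),H)}\le1\right\}.$$
We compare $G$ with a purely stationary quantity. For $s>0$ we regard $R(s):=(A+sB)^{-1}$ as a bounded operator on $H$, and we set
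$$L(t):=\int_{1/t}^1\|R'(s)\|_{\mathcal L(H)}\,ds,\qquad 1\le t\le\infty .$$

**Theorem 2.1 (Energy growth and non-resonance).** *For every damping the following statements hold.*

1. *(Growth) There is a constant $C$, depending only on $\nu$, such that*
$$C^{-1}(1+L(t))\le1+G(t)\le C(1+L(t))\qquad\forall t\ge1.$$

2. *(Non-resonance) The following are equivalent:*
   - *(i) $L(\infty)<\infty$;*
   - *(ii) for every $f\in L^\infty(\mathbb R,H)$ there is a solution on $\mathbb R$ which is bounded in $\mathcal H$;*
   - *(iii) for every $f\in L^\infty((0,\infty),H)$ all solutions are bounded in $\mathcal H$;*
   - *(iv) for every almost periodic $f$ all solutions are bounded in $\mathcal H$ for $t\ge0$;*
   - *(v) all solutions with $f=0$ satisfy $\int_0^\infty|u'(t)|\,dt<\infty$.*

   *In this case the solution in (ii) is unique, attracts all solutions, and is almost periodic if $f$ is.*

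3. *(Unconditional properties) Even if $L(\infty)=\infty$, solutions with $f=0$ tend to $0$ in $\mathcal H$, the velocity $u'$ is bounded in $H$ whenever $f$ is, and every bounded periodic $f$ admits a solution with the same period.*

We call the damping *non-resonant* when (i)–(v) hold, and *resonant* otherwise.

To estimate $L$, let $N(\lambda)\in[0,\infty]$ be the dimension of the spectral subspace of $A$ corresponding to $[\nu,\lambda]$. Let $\Phi(\lambda)$ be the least number in $[1,\infty]$ such that $b\le\Phi(\lambda)\,a$ on that subspace, with $b=\infty$ outside $Z$.

**Theorem 2.2 (Size of the damping).** *Every damping satisfies*
$$L(t)\le4\int_\nu^\infty\min\{N(\lambda),\ 1+\log\Phi(\lambda),\ \log t\}\,\frac{d\lambda}{\lambda^2}.\tag{2.1}$$
*In particular, it is non-resonant in each of the following cases.*

1. *$\int_\nu^\infty\lambda^{-2}\log\Phi(\lambda)\,d\lambda<\infty$.*
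2. *$A^{-1}$ has finite trace.*
3. *The equation is (1.2), with $\beta\in L^1_{loc}(\Omega)$, $\beta\ge1$, and either $d=1$ or $\beta\in L^1(\Omega)$.*

**Remark 2.3.** For $B=2\delta A^\sigma$ the function $\Phi$ grows at most polynomially, so case (1) contains the non-resonance property of [13, Theorem 2.11]. It also covers any damping with $B\le\exp(A^\theta)$ and $\theta<1$. If $B\le\Gamma A$ with $\Gamma\ge1$, we obtain $G\le C(1+\log\Gamma)$, whereas for fixed $\nu$ the ultimate energy bound in [1] is linear in $\Gamma$.

We now turn to finer spaces. Let $\sigma>0$ and $\kappa\ge\max\{1,\sigma\}$. We say that $B$ has *order $\sigma$ up to $\kappa$* if it is self-adjoint on $H$, $B\ge\nu$, and
$$D(B^{\kappa/\sigma})=D(A^\kappa).$$
For $\sigma\ge1$ and $\kappa=\sigma$ this is just $D(B)=D(A^\sigma)$.

**Theorem 2.4 (The homogeneous equation).** *Let $B$ have order $\sigma$ up to $\kappa$, and let $f=0$. Set $\gamma:=\max\{1/2,\sigma\}$, and let $\alpha_0,\alpha_1\in[0,\kappa]$ satisfy*
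$$1-\gamma\le\alpha_0-\alpha_1\le\gamma.\tag{2.2}$$

1. *Problem (1.1) generates a strongly continuous semigroup in $D(A^{\alpha_0})\times D(A^{\alpha_1})$. It is analytic if $\sigma>1/2$, and bounded if $\sigma\ne1$.*

*Moreover, solutions with data in this space have the following properties.*

2. *If $m\ge1$ and $\alpha_1\ge(m-1)\gamma$, then $u^{(m)}\in C^0([0,\infty),D(A^{\alpha_1-(m-1)\gamma}))$.*
3. *If $\sigma<1$, then $u\in C^\infty((0,\infty),D(A^\kappa))$.*
4. *If $\sigma\ge1$, then $u^{(m)}\in C^0((0,\infty),D(A^{\min\{\kappa,\,\alpha_0+m(\sigma-1)\}}))$ for every $m\ge0$.*

**Theorem 2.5 (The non-homogeneous equation).** *Let $B$ have order $\sigma$ up to $\kappa$, let $f\in L^\infty((0,\infty),H)$ and $u_0=u_1=0$, and let $0<\varepsilon\le\min\{1,\sigma\}$.*

1. *If $\sigma<1$, then $(u,u')$ is continuous and bounded in $D(A^{\min\{\sigma+1/2,1\}-\varepsilon})\times D(A^{\sigma-\varepsilon})$.*
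2. *If $\sigma\ge1$, then $(u,u')$ is continuous in $D(A^\sigma)\times D(A^{\sigma-\varepsilon})$.*
3. *If $\sigma>1$, then $(u,u')$ is bounded in $D(A^{1-\varepsilon})\times D(A^{\sigma-\varepsilon})$.*

*For $f\in L^\infty(\mathbb R,H)$, the bounded solution on the line is continuous and bounded in the spaces of (1) and (3).*

**Remark 2.6.** For $B=2\delta A^\sigma$ every $\kappa$ is allowed. We thus recover Theorems 2.1 and 2.4 of [13] for coercive $A$ and $\sigma>0$, and their Theorem 2.7 when in addition $\sigma\neq1$. The examples in [13] show that the exponents are optimal. For $\sigma\le1$ our statements overlap with [6, 7, 8], and the main novelty lies in the range $\sigma>1$.

**Theorem 2.7 (Counterexamples).**

1. *If $A^{-1}$ does not have finite trace, there is a resonant damping.*
2. *Assume that $N$ is finite and that $N(2\lambda)-N(\lambda)\ge c\lambda$ for some $c>0$ and all large $\lambda$. Let $\Psi\ge1$ be nondecreasing with $\int^\infty\lambda^{-2}\log\Psi(\lambda)\,d\lambda=\infty$. Then there is a resonant damping which commutes with $A$ and satisfies $A\le B\le A\Psi(A)$.*
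3. *If $d\ge2$, then (1.2) is resonant for some $\beta\in L^\infty_{loc}(\Omega)$ with $\beta\ge1$.*
4. *For every $\alpha\in(1/2,1]$ there exist $A$, a damping $B$ of order $1$ up to every $\kappa$, and a constant force $f$, such that the solution with null data satisfies $\int_0^\infty e^{-t}|A^\alpha u(t)|\,dt=\infty$.*

**Remark 2.8.** By Weyl's law, (2) applies to the Laplacian when $d\ge2$. Statement (4) contrasts with the case $B=2\delta A$, where $u$ is bounded even in $D(A)$ [13, Theorem 2.7].

## 3 Proofs for a general damping

### 3.1 Notation

In this section $C$ denotes constants depending only on $\nu$. We write $\|v\|:=a(v)^{1/2}$, and $\|X\|$ for the norm in $\mathcal H$. Spaces are complexified when needed. We call $\iota:V\to H$ the inclusion, so that $\iota^*=A^{-1}$ and $\|\iota\|^2\le1/\nu$.

The form $b$ is closed and densely defined in $V$. Hence there is a nonnegative self-adjoint operator $T$ on $V$ with $D(T^{1/2})=Z$ and $b(v)=\|T^{1/2}v\|^2$ (see [18, Chapter VI]). This operator is injective. For $\tau>0$ we set
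$$M:=T^{-1},\qquad Q(\tau):=(\tau T)^{1/2}(\tau+T)^{-1}=(\tau M)^{1/2}(I+\tau M)^{-1},$$
and $q(\tau):=\|\iota Q(\tau)\|_{\mathcal L(V,H)}$.

Since $R(s)=\iota(I+sT)^{-1}\iota^*$, we have $-sR'(s)=\iota Q(1/s)^2\iota^*$, and therefore
$$L(t)=\int_1^tq(\tau)^2\,\frac{d\tau}\tau.\tag{3.1}$$

### 3.2 The characteristic operator and the semigroup

For $j\in\{0,1\}$ let $P_j(z):=jz^2+zB+A$, acting from $Z$ to $Z'$. We also set $\chi(z):=(|z|+|z|^2)^{-1/2}$.

**Lemma 3.1.** *If $\operatorname{Re}z\ge0$ and $z\ne0$, then $P_j(z)$ is an isomorphism. For $g\in H$ and $y\in Z$,*
$$\|P_j(z)^{-1}g\|+(1+|z|)\,|P_j(z)^{-1}g|\le C|g|,\tag{3.2}$$
$$b(P_j(z)^{-1}g)^{1/2}\le C\chi(z)|g|,\qquad|P_j(z)^{-1}By|\le C\chi(z)\,b(y)^{1/2}.\tag{3.3}$$

*Proof.* Let $v\in Z$ and $p:=jz^2|v|^2+zb(v)+a(v)$. Since $\operatorname{Re}(\bar zp)\ge|z|^2b(v)$, we find
$$\nu|z||v|^2\le|z|b(v)\le|p|,\qquad a(v)\le2|p|+|z|^2|v|^2\le(2+|z|/\nu)|p|.$$
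Invertibility follows from the Lax–Milgram lemma.

If $P_j(z)v=g$, then $|p|\le|g||v|$. Thus $|z||v|\le|g|/\nu$ and $a(v)\le2|g||v|+|g|^2/\nu^2$. Together with $\nu|v|^2\le a(v)$, this gives (3.2). Then $b(v)\le|g||v|/|z|$ gives the first half of (3.3). The second half follows from the identity $\langle P_j(z)^{-1}By,g\rangle=b(y,P_j(\bar z)^{-1}g)$. ∎

Let $\mathcal A(u,v):=(-v,Au+Bv)$, with domain $\{(u,v)\in V\times Z:Au+Bv\in H\}$. For $X=(u,v)$ in this domain, $\operatorname{Re}\langle\mathcal AX,X\rangle_{\mathcal H}=b(v)$. By Lemma 3.1, for $z$ as above,
$$(z+\mathcal A)^{-1}(u_0,u_1)=\left(\frac{u_0+v}z,\ v\right),\qquad v=P_1(z)^{-1}(zu_1-Au_0).\tag{3.4}$$
So $\mathcal A$ is maximal accretive, and $-\mathcal A$ generates a contraction semigroup $S(t)$. We write $S(t)X=(u_X(t),u_X'(t))$.

If $X\in D(\mathcal A)$, then $u_X'$ is continuous and bounded in $Z$, and the energy identity gives
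$$2\int_0^\infty b(u_X'(t))\,dt\le\|X\|^2.\tag{3.5}$$

Let $\mathcal J(u,v):=(-u,v)$. A direct computation shows that $\mathcal{JAJ}\subset\mathcal A^*$. Both operators are maximal accretive, so they coincide, and $S(t)^*=\mathcal JS(t)\mathcal J$. Consequently
$$\langle S(s)(0,g),X\rangle_{\mathcal H}=\langle g,u'_{\mathcal JX}(s)\rangle,\tag{3.6}$$
and for $0\le t_0<t_1<\infty$,
$$\sup_{\|g\|_{L^\infty}\le1}\left\|\int_{t_0}^{t_1}S(s)(0,g(s))\,ds\right\|=\sup_{\|X\|\le1}\int_{t_0}^{t_1}|u_X'(s)|\,ds.\tag{3.7}$$

### 3.3 Two basic lemmas

For $u_0\in V$ let $w(t):=e^{-tM}u_0$. This function solves $Bw'+Aw=0$, and the spectral theorem gives
$$\nu\int_0^\infty|w'|^2\,dt\le\int_0^\infty b(w')\,dt=\frac12\|u_0\|^2.\tag{3.8}$$

**Lemma 3.2.** *For every $X=(u_0,u_1)\in\mathcal H$,*
$$\int_0^\infty(1+t^2)\,|u_X'(t)-w'(t)|^2\,dt\le C\|X\|^2.$$

*Proof.* By density and Fatou's lemma we may assume that $X\in D(\mathcal A)$. In view of (3.5) and (3.8), only the term with $t^2$ needs an argument.

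Let $Y_1(z)$ and $Y_0(z)$ be the Laplace transforms of $u_X'$ and $w'$, and let $Y:=Y_1-Y_0$. These functions are holomorphic in $\operatorname{Re}z>0$ with values in $Z$, and
$$P_1Y_1=zu_1-Au_0,\qquad P_0Y_0=-Au_0,\qquad P_1Y=z(u_1-zY_0).$$
Differentiating the last two identities with respect to $z$, we obtain $Y_0'=-P_0^{-1}BY_0$ and
$$Y'=P_1^{-1}u_1-2zP_1^{-1}Y_1-z^2P_1^{-1}Y_0'-P_1^{-1}BY.$$

By Lemma 3.1, the first three terms on the right are bounded in $H$ by
$$\frac{C|u_1|}{1+|z|},\qquad C|Y_1|,\qquad C|z|\chi(z)\,b(Y_0)^{1/2}\le Cb(Y_0)^{1/2},$$
respectively. The fourth is bounded by $C\chi(z)b(Y)^{1/2}$. For $|z|\ge1$ this is at most $C(b(Y_0)^{1/2}+b(Y_1)^{1/2})$. For $|z|\le1$ we apply (3.3) to $Y=zP_1^{-1}(u_1-zY_0)$, and we get
$$\chi(z)b(Y)^{1/2}\le C|z|\chi(z)^2(|u_1|+|Y_0|)\le C(|u_1|+|Y_0|).$$

In all cases, therefore,
$$|Y'(z)|^2\le C\left(\frac{|u_1|^2}{(1+|z|)^2}+b(Y_0(z))+b(Y_1(z))\right).$$
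We integrate along the line $\operatorname{Re}z=x>0$ and use Plancherel's theorem on both sides. By (3.5) and (3.8),
$$\int_0^\infty e^{-2xt}t^2|u_X'-w'|^2\,dt\le C\|X\|^2.$$
Letting $x\to0$ completes the proof. ∎

**Lemma 3.3.** *For $1\le t_0\le t<\infty$,*
$$\left(\int_{t_0}^t|w'(\tau)|\,d\tau\right)^2\le\frac54\,(L(t)-L(t_0))\,\|u_0\|^2.\tag{3.9}$$
*Conversely, if $\Lambda(t):=\sup_{\|u_0\|\le1}\int_1^t|w'(\tau)|\,d\tau$, then $L(t)\le C(1+\Lambda(t)^2)$.*

*Proof.* Let $\varphi(y):=y^{1/2}(1+y)e^{-y}$. Then $-\tau w'(\tau)=Q(\tau)\varphi(\tau M)u_0$, and hence
$$|w'(\tau)|\le\tau^{-1}q(\tau)\,\|\varphi(\tau M)u_0\|.$$
The spectral theorem gives $\int_0^\infty\|\varphi(\tau M)u_0\|^2\,d\tau/\tau=\frac54\|u_0\|^2$. So (3.9) follows from (3.1) and the Cauchy–Schwarz inequality.

For the converse, let $n:=\lfloor\log_2t\rfloor$, $\psi(y):=e^{-y}-e^{-2y}$, and
$$p_j:=\|\psi(2^jM)\iota^*\|_{\mathcal L(H,V)}\le\nu^{-1/2},\qquad j\in\mathbb Z.$$
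For unit vectors $g_j\in H$, signs $\epsilon_j=\pm1$, and $\|u_0\|\le1$, we have
$$a\Big(u_0,\sum_{j=0}^{n-1}\epsilon_j\psi(2^jM)\iota^*g_j\Big)=\sum_{j=0}^{n-1}\epsilon_j\langle w(2^j)-w(2^{j+1}),g_j\rangle\le\Lambda(t).$$
Thus the sum on the left has norm at most $\Lambda(t)$ in $V$. We average its squared norm over all choices of signs, and then take the supremum over the $g_j$. This yields
$$\sum_{j=0}^{n-1}p_j^2\le\Lambda(t)^2.\tag{3.10}$$

Given $y>0$, choose $k\in\mathbb Z$ with $1\le2^ky<2$. Then $\psi(2^ky)\ge1/10$ and $y(1+y)^{-2}\le2^{1-|k|}$. Therefore
$$\frac y{(1+y)^2}\le200\sum_{k\in\mathbb Z}2^{-|k|}\psi(2^ky)^2\qquad\forall y>0.$$
Applied to the operator $2^jM$, this inequality gives $q(2^j)^2\le200\sum_i2^{-|i-j|}p_i^2$.

Finally, $Q(\tau)^2\le2Q(2^j)^2$ for $2^j\le\tau\le2^{j+1}$. Hence
$$L(t)\le C\sum_{j=0}^n\sum_{i\in\mathbb Z}2^{-|i-j|}p_i^2\le C\Big(3\sum_{i=0}^{n-1}p_i^2+\frac6\nu\Big),$$
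and we conclude by (3.10). ∎

### 3.4 Proof of Theorem 2.1

*Statement (1).* By Duhamel's formula and (3.7),
$$G(t)^{1/2}=\sup_{\|X\|\le1}\int_0^t|u_X'(s)|\,ds.\tag{3.11}$$
Lemma 3.2 and the Cauchy–Schwarz inequality give
$$\int_{t_0}^\infty|u_X'-w'|\,dt\le C(1+t_0)^{-1/2}\|X\|\qquad\forall t_0\ge0.\tag{3.12}$$
Moreover $\int_0^1|w'|\,dt\le C\|u_0\|$ by (3.8). Thus $|G(t)^{1/2}-\Lambda(t)|\le C$, and Lemma 3.3 gives the result.

*Statement (3).* Let $X\in D(\mathcal A)$ with $u_0\in Z$. Such data are dense, because they include $(I+\mathcal A)^{-1}(Z\times H)$. Then $u=u_X$ is of class $C^1$ in $Z$, and
$$\frac d{dt}\Big(\langle u',u\rangle+\frac12b(u)\Big)=|u'|^2-a(u).$$
Since $\langle u',u\rangle$ is bounded and $b\ge0$, this identity and (3.5) show that the energy is integrable on $(0,\infty)$. Being nonincreasing, it tends to $0$. By density, $S(t)X\to0$ for every $X\in\mathcal H$.

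If $X=(0,g)$, then $w=0$, so $\int_0^\infty|u_X'|\,dt\le C|g|$ by (3.12). By (3.6), solutions with null data therefore satisfy $|u'(t)|\le C\|f\|_{L^\infty}$. Other data only add a free solution.

Now let $f$ have period $\theta$ and Fourier coefficients $f_k$, and let $z_k:=2\pi ik/\theta$. Set $v_0:=A^{-1}f_0$, and $v_k:=P_1(z_k)^{-1}f_k$ for $k\neq0$. By (3.2), $\|(v_k,z_kv_k)\|\le C|f_k|$. Hence the partial sums of $\sum_ke^{z_kt}(v_k,z_kv_k)$ converge in $L^2((0,\theta),\mathcal H)$. They are periodic solutions, forced by the partial sums of $f$. Since $S(t)$ is contractive, every periodic solution $U$ with force $g$ satisfies
$$\max\|U\|\le\min\|U\|+\int_0^\theta|g|\,dt.$$
So the convergence is uniform, and the limit is a periodic solution with force $f$.

*Statement (2).* Assume (i). By (3.7), (3.9) and (3.12), the limit
$$U(t):=\lim_{n\to\infty}\int_0^nS(s)(0,f(t-s))\,ds\tag{3.13}$$
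exists uniformly in $t\in\mathbb R$, and $\sup\|U\|$ is bounded by a multiple of $\|f\|_{L^\infty}$. It is a mild solution, which proves (ii).

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Assume (iv). Restrictions of continuous periodic functions bounded by $1$ are $L^1$-dense in the unit ball of $L^\infty((0,t),H)$. Hence the map $f\mapsto(u(t),u'(t))$, with null data, has norm $G(t)^{1/2}$ on the Banach space of almost periodic functions. By the uniform boundedness principle $G$ is bounded, and (i) follows from statement (1). The same principle and (3.11) show that (v) is equivalent to the boundedness of $G$.

The bounded solution attracts all others by statement (3). The difference $U$ of two bounded solutions on $\mathbb R$ satisfies
$$\langle U(t),X\rangle_{\mathcal H}=\langle U(t-s),\mathcal JS(s)\mathcal JX\rangle_{\mathcal H}\to0\qquad(s\to\infty),$$
so it vanishes. Finally, the map (3.13) is bounded and commutes with translations, so it preserves almost periodicity by Bochner's criterion. ∎

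### 3.5 Proof of Theorem 2.2

Let $\mu_n:=2^n\nu$ for $n\ge0$, and let $\Pi_n$ be the spectral projection of $A$ for $[\mu_n,\mu_{n+1})$. Since $|v|^2\le\sum_n\mu_n^{-1}\|\Pi_nv\|^2$, and $\Pi_n$ and $Q(\tau)$ are self-adjoint in $V$, formula (3.1) gives
$$L(t)\le\sum_{n\ge0}\frac{I_n}{\mu_n},\qquad I_n:=\int_1^t\|Q(\tau)\Pi_n\|_{\mathcal L(V)}^2\,\frac{d\tau}\tau.$$

We estimate $I_n$ in three ways.

- Since $\|Q(\tau)\|\le1$, we have $I_n\le\log t$.
- Since $\|Q(\tau)v\|^2\le b(v)/\tau$, we have $\|Q(\tau)\Pi_n\|^2\le\min\{1,\Phi(\mu_{n+1})/\tau\}$. Hence $I_n\le1+\log\Phi(\mu_{n+1})$.
- Since $\int_0^\infty\|Q(\tau)v\|^2\,d\tau/\tau=\|v\|^2$, bounding the operator norm by the Hilbert–Schmidt norm gives $I_n\le N(\mu_{n+1})$.

Now $\mu_n^{-1}=4\int_{\mu_{n+1}}^{\mu_{n+2}}\lambda^{-2}\,d\lambda$, and $N$ and $\Phi$ are nondecreasing. This proves (2.1), and hence case (1). Case (2) follows from $\int_\nu^\infty N(\lambda)\lambda^{-2}\,d\lambda=\operatorname{tr}A^{-1}$.

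For (1.2) we have $b(v)=\int_\Omega\beta v^2$ and $Z=\{v\in H^1_0(\Omega):b(v)<\infty\}$. If $d=1$, case (2) applies. If $\beta\in L^1(\Omega)$, we use the heat semigroup bound $\|e^{-tA}\|_{L^2\to L^\infty}\le(8\pi t)^{-d/4}$ (see [10]). When $v$ has spectrum in $[\nu,\lambda]$, writing $v=e^{-A/\lambda}(e^{A/\lambda}v)$ gives $\|v\|_{L^\infty}\le e\lambda^{d/4}|v|$. So $\Phi(\lambda)=O(\lambda^{d/2})$, and case (1) applies. ∎

## 4 Proofs for a damping of order $\sigma$

### 4.1 Notation

Constants may now depend on $A$, $B$ and the exponents. For $r\in\mathbb R$, let $H_r$ be the space of the scale of $A$ with norm $|v|_r:=|A^rv|$. We write $\|\cdot\|_{r\to s}$ for the norm in $\mathcal L(H_r,H_s)$, and we set
$$P:=P_1,\qquad\eta:=\max\{1-\sigma,0\},\qquad\mu:=\sigma+\eta=\max\{1,\sigma\}.$$

By the closed graph theorem, the Heinz inequality and duality, $|B^{r/\sigma}v|$ is an equivalent norm in $H_r$ for $|r|\le\kappa$. Thus $Z=H_{\mu/2}$, and $B:H_r\to H_{r-\sigma}$ is an isomorphism for $r\in[\sigma-\kappa,\kappa]$. The spectral theorem for $B$ gives
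$$\|(z+B)^{-1}\|_{r\to r+\theta\sigma}\le C|z|^{\theta-1}\tag{4.1}$$
whenever $\operatorname{Re}z\ge0$, $z\neq0$, $\theta\in[0,1]$, and both $r$ and $r+\theta\sigma$ lie in $[-\kappa,\kappa]$.

We use the following standard result [2, Sections 3.3 and 3.7]. Suppose that an operator $\mathcal A$ on a Hilbert space satisfies $\|z(z+\mathcal A)^{-1}\|\le C$ for $\operatorname{Re}z>\rho$, where $\rho\ge0$. Then $-\mathcal A$ generates a strongly continuous analytic semigroup. For every $k\ge0$ its $k$-th derivative is $O(t^{-k})$ on bounded intervals, and on all of $(0,\infty)$ if $\rho=0$.

### 4.2 Two lemmas adapted to the scale of $A$

The first lemma replaces commutativity. It is also the point where $\sigma=1$ has to be excluded.

**Lemma 4.1.** *Let $\sigma\ne1$ and $-|\sigma-1|\le r\le\kappa$, and write $r=1/2+\theta(\sigma-1)$. Then $H_r$ coincides with the space of the scale of $T$ with norm $\|T^\theta v\|$, and the norms are equivalent.*

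*Proof.* The forms of $T$ and $A^{\sigma-1}$ on $V$ are comparable. By the Heinz inequality and duality, the claim holds for $|\theta|\le1/2$. This corresponds to an interval of values of $r$ of length $|\sigma-1|$.

The operator $T=A^{-1}B$ is an isomorphism from $H_r$ to $H_{r+1-\sigma}$ for $r\in[\sigma-\kappa,\kappa]$. In its own scale it is an isometry which lowers $\theta$ by $1$. So, for such $r$, the claim holds for $r$ if and only if it holds for $r+1-\sigma$. In finitely many steps we cover the union of $[\sigma-\kappa,\kappa]$ and $[1-\kappa,\kappa+1-\sigma]$, which contains $[-|\sigma-1|,\kappa]$. ∎

**Lemma 4.2.** *Let $\sigma>1/2$ and $\alpha\in[0,\kappa]$. There is $\rho\ge0$, with $\rho=0$ if $\sigma\ne1$, such that for $\operatorname{Re}z>\rho$ the operator $P(z):H_\alpha\to H_{\alpha-\mu}$ is an isomorphism and*
$$|z|^2\|P(z)^{-1}\|_{\alpha\to\alpha}+|z|\,\|P(z)^{-1}\|_{\alpha-\sigma\to\alpha}+\|P(z)^{-1}\|_{\alpha-1\to\alpha}\le C.\tag{4.2}$$

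*Proof.* We work in $\operatorname{Re}z\ge0$ and distinguish three ranges.

*Large $|z|$.* The operator $M=B^{-1}A$ maps $H_\alpha$ to $H_{\alpha-\eta}$. For large $|z|$, the operator $z+M$ is an isomorphism between these spaces, and
$$|z|\,\|(z+M)^{-1}\|_{\alpha\to\alpha}+\|(z+M)^{-1}\|_{\alpha-\eta\to\alpha}\le C.$$
For $\sigma\ge1$ this holds because $M$ is bounded on $H_\alpha$. For $\sigma<1$ it follows from Lemma 4.1 and the spectral theorem.

Let $F:=(z+M)^{-1}(z+B)^{-1}$, which is an isomorphism from $H_{\alpha-\mu}$ to $H_\alpha$. By (4.1), $F$ satisfies (4.2) in place of $P^{-1}$, and
$$\|zFM\|_{\alpha\to\alpha}\le C|z|^{\eta/\sigma-1}.$$
The right-hand side tends to $0$ because $\eta<\sigma$. Since $P=(z+B)(z+M)-zM$, we obtain $P^{-1}=(I-zFM)^{-1}F$, and (4.2) follows.

*Intermediate $|z|$, for $\sigma\ne1$.* We claim that $P(z):H_\alpha\to H_{\alpha-\mu}$ is an isomorphism for every $z\neq0$. For $\alpha=\mu/2$ this is Lemma 3.1.

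The leading term of $P(z)$, which is $zB$ if $\sigma>1$ and $A$ if $\sigma<1$, is an isomorphism of order $\mu$. The other terms have order at most $\mu-|\sigma-1|$. If $\alpha>\mu/2$ and $P(z)v\in H_{\alpha-\mu}$ with $v\in H_{\mu/2}$, solving for the leading term therefore gains $|\sigma-1|$ in regularity at each step, until $v\in H_\alpha$. The case $\alpha<\mu/2$ follows by duality from the case $\mu-\alpha$.

By continuity, (4.2) holds on compact sets that avoid $z=0$.

*Small $|z|$, for $\sigma\ne1$.* If $\sigma<1$, then $P(z)$ is a small perturbation of the isomorphism $A:H_\alpha\to H_{\alpha-1}$. If $\sigma>1$, we write $P_0(z)^{-1}=(I+zT)^{-1}A^{-1}$. Lemma 4.1 and the spectral theorem give
$$\|P_0(z)^{-1}\|_{\alpha-1\to\alpha}+|z|\,\|P_0(z)^{-1}\|_{\alpha-\sigma\to\alpha}\le C.$$
Then (4.2) follows from $P^{-1}=(I+z^2P_0^{-1})^{-1}P_0^{-1}$. ∎

### 4.3 Proof of Theorems 2.4 and 2.5

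We write $S(t)(0,g)=(K(t)g,K'(t)g)$, so that the solution with null data is $u=K*f$, and $u'=K'*f$. In each case below these kernels are norm-continuous for $t>0$.

The convolution of an integrable kernel with a bounded function is continuous and bounded, both on the half-line and on the line. So the boundedness claims of Theorem 2.5 reduce to the integrability of the norms of $K$ and $K'$. Note that (3.13) applies, because $\Phi(\lambda)=O(\lambda^\sigma)$.

*Semigroups for $\sigma>1/2$.* Let $\mathcal X:=H_{\alpha_0}\times H_{\alpha_1}$. We let $\mathcal A$ act on those $(u,v)\in\mathcal X$ for which $(-v,Au+Bv)\in\mathcal X$. As in (3.4),
$$z(z+\mathcal A)^{-1}=\begin{pmatrix}I-P^{-1}A&zP^{-1}\\-zP^{-1}A&z^2P^{-1}\end{pmatrix}.$$
Condition (2.2) gives $H_{\alpha_1}\subset H_{\alpha_0-\sigma}$ and $H_{\alpha_0-1}\subset H_{\alpha_1-\sigma}$. By (4.2), all four entries are uniformly bounded for $\operatorname{Re}z>\rho$. This proves Theorem 2.4(1). The semigroups in different phase spaces agree on common data, since their resolvents do.

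*Kernels for $\sigma>1/2$.* We first use $\mathcal X=H_\sigma\times H$. Duhamel's formula in this space shows that $u$ is continuous in $H_\sigma$. Moreover
$$\|K\|_{0\to\sigma}+\|K'\|_{0\to0}\le C,\qquad\|K'\|_{0\to\sigma}+\|K''\|_{0\to0}\le C/t\tag{4.3}$$
on bounded intervals, and for all $t>0$ if $\sigma\ne1$. Since
$$AK=-K''-BK',\tag{4.4}$$
we also have $\|K\|_{0\to1}\le C/t$. By interpolation, $\|K\|_{0\to1-\varepsilon}$ and $\|K'\|_{0\to\sigma-\varepsilon}$ are integrable on bounded intervals. In particular Theorem 2.5(2) holds.

If $\sigma<1$, then $\mathcal A^{-1}(v,g)=(A^{-1}(g+Bv),-v)$ is bounded on $\mathcal X$. Hence $S(t)$ and its derivatives are $O(t^{-2})$ at infinity. By (4.4), so are $\|K\|_{0\to1}$ and $\|K'\|_{0\to\sigma}$. This proves Theorem 2.5(1) in this range.

If $\sigma>1$, we use also the phase space $H_1\times H$, where $(0,g)=\mathcal A(A^{-1}g,0)$. This gives
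$$\|K^{(j)}(t)\|_{0\to1}\le C_jt^{-j-1}\qquad\forall j\ge0.$$
By (4.4), $\|K(t)\|_{0\to2-\sigma}\le Ct^{-2}$ for $t\ge1$. We now interpolate $K$ between $H_1$ and $H_{2-\sigma}$, and $K'$ between $H_\sigma$ and $H_1$. For $\varepsilon\le\sigma-1$ and $t\ge1$ we obtain
$$\|K(t)\|_{0\to1-\varepsilon}+\|K'(t)\|_{0\to\sigma-\varepsilon}\le Ct^{-1-\varepsilon/(\sigma-1)}.$$
This proves Theorem 2.5(3), larger values of $\varepsilon$ being covered by inclusion.

*The case $\sigma\le1/2$.* Let $\mathcal X_\alpha:=H_{\alpha+1/2}\times H_\alpha$. The formula for $\mathcal A^{-1}$ shows that $D(\mathcal A)=\mathcal X_{1/2}$, and that $\mathcal A:\mathcal X_{\alpha+1/2}\to\mathcal X_\alpha$ is an isomorphism for $0\le\alpha\le\kappa-1/2$.

Consequently, for $r\in[0,1/2]$, a bound for $S(t):\mathcal X_0\to\mathcal X_r$ implies the same bound, up to a constant, for
$$S(t):\mathcal X_\alpha\to\mathcal X_{\alpha+r},\qquad0\le\alpha\le\kappa-r.\tag{4.5}$$
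Indeed, conjugation by $\mathcal A$ gives $\alpha=1/2$, interpolation gives $\alpha\in[0,1/2]$, and further conjugations give the other values. With $r=0$ we obtain a bounded semigroup on each $\mathcal X_\alpha$. Strong continuity follows in the same way, by density. This is Theorem 2.4(1).

Next we use a multiplier, as in the proof of [13, Theorem 2.6]. For $X\in D(\mathcal A)$ and $u=u_X$,
$$\frac d{dt}\langle u',A^\sigma u\rangle=|u'|_{\sigma/2}^2-|u|_{(1+\sigma)/2}^2-\langle Bu',A^\sigma u\rangle.$$
Since $\sigma\le1/2$, the last term is bounded by $C|u'|_{\sigma/2}|u|_{(1+\sigma)/2}$, and $|\langle u',A^\sigma u\rangle|\le C\|X\|^2$. Together with (3.5), this gives
$$\int_0^\infty\|S(t)X\|_{\mathcal X_{\sigma/2}}^2\,dt\le C\|X\|^2.$$
Because $S$ is bounded on $\mathcal X_{\sigma/2}$, it follows that $S(t):\mathcal X_0\to\mathcal X_{\sigma/2}$ has norm at most $Ct^{-1/2}$. Iterating with (4.5), we find
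$$\|S(t)\|_{\mathcal X_0\to\mathcal X_{j\sigma/2}}\le Ct^{-j/2}\qquad\text{for integers }0\le j\le2\kappa/\sigma.$$

In particular $S(t)\mathcal H\subset D(\mathcal A)$ for $t>0$, so $S$ is smooth for positive times. Taking $j=0,2,3$ and interpolating, we get
$$\|S(t)\|_{\mathcal X_0\to\mathcal X_{\sigma-\varepsilon}}\le C\min\{t^{\varepsilon/\sigma-1},t^{-3/2}\}.$$
This is integrable, which completes the proof of Theorem 2.5.

*Higher derivatives.* In all cases the homogeneous equation holds in $H_{-\mu}$. Theorem 2.4(2) follows by induction from $u^{(m+1)}=-Bu^{(m)}-Au^{(m-1)}$, using (2.2) when $m=1$ and $2\gamma\ge1$ afterwards.

If $\sigma<1$, then $u$ is smooth in $H$ for $t>0$. Each use of $u=-A^{-1}(u''+Bu')$ gains $1-\sigma$ in regularity, until $H_\kappa$ is reached. This proves Theorem 2.4(3).

If $\sigma\ge1$, then $u$ is smooth in $H_{\alpha_0}$ for $t>0$. If $u^{(m)}$ is smooth in $H_r$, then $u^{(m+1)}=-B^{-1}(Au^{(m)}+u^{(m+2)})$ is smooth in $H_{\min\{\kappa,\,r+\sigma-1\}}$. This proves Theorem 2.4(4). ∎

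## 5 Counterexamples

In this section we prove Theorem 2.7. For the first three statements it suffices, by Theorem 2.1, to show that $L(\infty)=\infty$.

Every self-adjoint $T\ge I$ on $V$ defines a damping. If $Te=2^je$ and $\|e\|=1$, then $q(\tau)^2\ge\frac29|e|^2$ for $\tau\in[2^j,2^{j+1}]$, so that
$$L(2^{j+1})-L(2^j)\ge|e|^2/7.\tag{5.1}$$

### 5.1 Proof of statement (1)

Let $\{e_j\}_{j\ge0}$ be an orthonormal basis of $V$, and set $Te_j:=2^je_j$. Then
$$\sum_j|e_j|^2=\operatorname{tr}(\iota\iota^*)=\operatorname{tr}A^{-1}=\infty,$$
and (5.1) applies. ∎

### 5.2 Proof of statement (2)

For large $n$, set
$$h_n:=\lfloor\log_2\Psi(2^n)\rfloor,\qquad m_n:=\min\{h_n-h_{n-1},\lfloor c2^n\rfloor\}.$$
By assumption $\sum2^{-n}h_n=\infty$. Summation by parts gives $\sum2^{-n}(h_n-h_{n-1})=\infty$, and hence $\sum2^{-n}m_n=\infty$.

Take an orthonormal basis of $V$ made of eigenvectors of $A$. For each large $n$, select $m_n$ of them with eigenvalues in $(2^n,2^{n+1}]$. Let $T$ multiply them by $2^j$, with distinct integers $j\in(h_{n-1},h_n]$. On the remaining eigenvectors let $T=I$.

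Then $I\le T\le\Psi(A)$, and no exponent $j$ is used twice. By (5.1),
$$L(\infty)\ge\frac17\sum_n2^{-n-1}m_n=\infty.\qquad∎$$

### 5.3 Proof of statement (3)

*One cube.* Let $c_d:=d\pi^2+1$, and fix an integer $m$ with $m^2\ge4c_d$. Given $\theta\in(0,1)$, divide an open cube $\mathcal C\subset\Omega$ of side $\ell$ into $m^d$ cells of side $h:=\ell/m$. The *children* of $\mathcal C$ are the open cubes of side $\theta h$ concentric with the cells. The *frame* $F$ is the part of $\mathcal C$ outside the children.

Let $I$ be a segment of length $h$ crossing a cell parallel to its first side. Then $I\cap F$ has length at least $(1-\theta)h$. For smooth $v$ and $x,y\in I$,
$$v(x)^2\le2v(y)^2+2h\int_I|\partial_1v|^2.$$
We average over $y\in I\cap F$, and then integrate over $x$ and over all such segments. By density we obtain, for every $v\in H^1_0(\Omega)$,
$$\int_{\mathcal C}v^2\le2h^2\Big(\int_{\mathcal C}|\nabla v|^2+\Gamma\int_Fv^2\Big),\qquad\Gamma:=\frac1{(1-\theta)h^2}.\tag{5.2}$$

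Let $g$ be the normalized first Dirichlet eigenfunction of $\mathcal C$, extended by zero. Recall that
$$\langle R(s)g,g\rangle=\max_{v\in Z}\{2\langle g,v\rangle-a(v)-sb(v)\}.$$
If $s\beta\le\ell^{-2}$ in $\mathcal C$, testing with multiples of $g$ gives $\langle R(s)g,g\rangle\ge\ell^2/c_d$. If $s'\beta\ge\Gamma$ in $F$, then (5.2) gives $\langle R(s')g,g\rangle\le2h^2\le\ell^2/(2c_d)$. When both conditions hold,
$$\|R(s)-R(s')\|\ge\frac{\ell^2}{2c_d}.\tag{5.3}$$

*A family of cubes.* Choose infinitely many disjoint cubes in $\Omega$, such that each compact subset of $\Omega$ meets only finitely many of them. For each one, of side $\ell$, choose $n\ge2/\ell^2$, and then $\theta$ with $\theta^{2n}\ge1/2$. Take this cube together with its descendants up to generation $n$.

Generation $j$ consists of $m^{dj}$ cubes of side $(\theta/m)^j\ell$. Since $d\ge2$, their squared sides add up to at least $\ell^2/2$. So the squared sides in each of these finite families add up to at least $1$.

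Enumerate all the cubes as $\mathcal C_1,\mathcal C_2,\dots$, each one after its descendants. Call $\ell_k$, $F_k$ and $\Gamma_k$ the corresponding sides, frames and constants. The frames are pairwise disjoint, and $\sum\ell_k^2=\infty$.

*The coefficient.* Starting from $s_0=\beta_0=1$, define
$$\beta_k:=\max\{\beta_{k-1},\Gamma_k/s_{k-1}\},\qquad s_k:=\frac1{\ell_k^2\beta_k}.$$
Then $s_k<s_{k-1}$, because $\Gamma_k>\ell_k^{-2}$. Let $\beta:=\beta_k$ in $F_k$, and $\beta:=1$ elsewhere. This function is locally bounded in $\Omega$.

By the choice of the enumeration, $\beta\le\beta_k$ in $\mathcal C_k$. Thus (5.3) applies to $\mathcal C_k$ with $s=s_k$ and $s'=s_{k-1}$, and
$$L(\infty)\ge\sum_k\|R(s_k)-R(s_{k-1})\|\ge\frac1{2c_d}\sum_k\ell_k^2=\infty.\qquad∎$$

### 5.4 Proof of statement (4)

Let $\rho>1$ satisfy $\rho^{2\alpha-1}=4$. Let $A$ be an operator with $Ae_k=\rho^ke_k$, where $\{e_k\}_{k\ge0}$ is an orthonormal basis of $V$. Define
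$$We_k:=e_{k+1}+e_{k-1}\quad(e_{-1}:=0),\qquad T:=\exp(2\pi W/3),\qquad B:=AT.$$

The operator $W$ is self-adjoint on $V$ and bounded on every $H_r$. Hence $B$ is symmetric and coercive, and it is an isomorphism from $H_{r+1}$ to $H_r$ for every $r$. It follows that $B$ is self-adjoint with $D(B^n)=D(A^n)$ for all $n$. So $B$ has order $1$ up to every $\kappa$.

The vector $y:=\sum_k(i/2)^ke_k\in V$ satisfies
$$\Big(W+\frac{3i}2\Big)y=2ie_0.$$
The function $\phi(x):=(1+e^{2\pi x/3})/(x+3i/2)$ is entire. Therefore $(I+T)y=2i\phi(W)e_0$ belongs to every $H_r$.

Let $v:=\operatorname{Re}y=\sum_k(-1/4)^ke_{2k}$. Then
$$g:=P(1)v=v+A(I+T)v\in H,\qquad\text{while}\qquad|v|_\alpha^2=\sum_k4^{-2k}\rho^{2k(2\alpha-1)}=\infty.$$

Let $u$ be the solution with null data and $f\equiv g$. It is continuous in $H_1$ by Theorem 2.5(2). Taking its Laplace transform at $z=1$, we find in $V$
$$\int_0^\infty e^{-t}u(t)\,dt=P(1)^{-1}g=v.$$
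Since $v\notin H_\alpha$, the integral $\int_0^\infty e^{-t}|u(t)|_\alpha\,dt$ diverges. ∎
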